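\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{comp}[thm]{Comparison Theorem}

\def\Z{\mathbb{Z}}
\def\OK{\mathcal{O}_K}
\def\bfG{\mathbf{G}}
\def\bfP{\mathbf{P}}
\def\SL{\mathbf{SL}}
\def\G{\Gamma}

\title[Congruence subgroups and integer polynomial points]
{Congruence subgroups and presentations of integer polynomial points of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This note gives a short proof of a theorem of Mohammadi and Wortman \cite{MW}.

\begin{thm}\label{t;main}
Suppose that $\bfG$ is a connected, noncommutative, absolutely almost simple algebraic group over a number field $K$, and that its $K$-rank is $2$. Then $\bfG(\OK[t])$, where $\OK$ denotes the ring of integers of $K$, has no finite presentation.
\end{thm}

As in \cite{MW}, the proof shows more: the group is not of type $FP_2$. It applies without change in every positive rank.

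The idea is as follows. If the group were of type $FP_2$, a projective resolution of $\Z$ could be mapped into the chains of a cocompact subcomplex of a $2$-dimensional building. On any such subcomplex, the congruence subgroup of level $t^m$ acts freely once $m$ is large. This would force that congruence subgroup to have cohomological dimension at most $2$. But it contains $\Z^3$.

\subsection{Related results}
Krsti\'c and McCool showed that $\SL_3(\Z[t])$ is not finitely presented \cite{KM}, and Bux, Mohammadi and Wortman showed that $\SL_n(\Z[t])$ is not of type $FP_{n-1}$ \cite{BMW}. In \cite{BMW} and \cite{MW}, the cell stabilizers in a Euclidean building are identified with arithmetic groups, which are of type $FP_\infty$ by Borel--Serre \cite{BS}. Brown's filtration criterion \cite{Br2} is then applied to explicitly constructed cycles.

The closest earlier work, and the shortest earlier proof that we know, is due to Gandini \cite{Ga}. He proved the conjecture of \cite{MW} that $\bfG(\OK[t])$ is not of type $FP_k$ when the $K$-rank is $k\geq 1$. His argument needs no cycles. It uses the finiteness properties of the stabilizers and Brown's criterion to pass from $FP_k$ to $FP_\infty$. It then appeals to the theory of hierarchically decomposable groups of type $FP_\infty$, due to Kropholler and Kropholler--Mislin \cite{Kr, KrM}, by which such a group has finite rational cohomological dimension.

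We take the action on the building from \cite{BMW, MW}, and from \cite{Ga} the idea of contradicting a bound on cohomological dimension. The difference is that we get the bound directly, by passing to a congruence subgroup. This removes the arithmeticity of the stabilizers, the theorem of Borel--Serre, Brown's criterion and Kropholler's theory from the proof. All we need to know about a stabilizer is that it is bounded, and all we need from homological algebra is the comparison theorem for resolutions. The observation that a bounded group of polynomial matrices meets a deep congruence subgroup trivially also appears, for another purpose, in \cite[\S 2.1]{ARR}.

\section{Preliminaries and notation}\label{sec;notation}

We write $k$ for the $K$-rank of $\bfG$ and assume only that $k\geq 1$; Theorem~\ref{t;main} is the case $k=2$. Choose any $K$-embedding $\bfG\leq\SL_n$ and put
$$\G=\bfG(\OK[t])=\bfG(K[t])\cap\SL_n(\OK[t]).$$
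For $m\geq 1$, let $\G_m$ be the kernel of the reduction map $\G\to\SL_n(K[t]/(t^m))$. It is a normal subgroup of $\G$.

A group is \emph{of type $FP_k$} if the trivial module $\Z$ has a projective resolution over its group ring that is finitely generated in degrees $0,\ldots,k$. Finitely presented groups are of type $FP_2$ \cite[VIII.4]{Br1}.

Let $L=K((t^{-1}))$. The degree of a nonzero element of $L$ is the largest exponent of $t$ that occurs in it, and $\deg 0=-\infty$. A subset of $\bfG(L)$ is \emph{bounded} if the degrees of the entries of its matrices are bounded above.

Let $X$ be the Bruhat--Tits building of $\bfG$ over $L$. Since $L$ is complete and discretely valued with perfect residue field, and $\bfG$ is absolutely almost simple, $X$ has the following standard properties; see \cite{BT} and \cite[\S 2]{Ti}.
\begin{enumerate}
\item $X$ is a contractible simplicial complex whose dimension is the $L$-rank of $\bfG$.
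\item $\bfG(L)$ acts on $X$ by simplicial automorphisms, and the setwise stabilizer of each simplex is bounded.
\end{enumerate}

The next lemma is well known and is also used in the earlier proofs. We include the usual specialization argument; compare \cite[\S 2.2]{ARR}.

\begin{lem}\label{l;dim}
The dimension of $X$ is $k$.
\end{lem}

\begin{proof}
We must show that the $L$-rank $r$ of $\bfG$ is at most $k$, the reverse inequality being clear. Over any field $F\supseteq K$, the $F$-rank of $\bfG$ is the largest number of terms in a strictly increasing chain of proper parabolic $F$-subgroups \cite[\S 21]{Bo}. So there is such a chain $\bfP_1<\cdots<\bfP_r$ over $L$.

Identify a chain of parabolic subgroups with its flag of Lie algebras. The chains whose terms have dimensions $\dim\bfP_1,\ldots,\dim\bfP_r$ then form a Galois-invariant finite union of closed $\bfG$-orbits in a flag variety of $\mathrm{Lie}(\bfG)$. Thus they form a projective $K$-variety, whose $F$-points are the chains defined over $F$. This variety has an $L$-point. Scale its homogeneous coordinates so that their largest degree is $0$, and set $t^{-1}=0$. The result is a $K$-point, so $r\leq k$.
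\end{proof}

\section{Free actions of congruence subgroups}\label{sec;free}

\begin{lem}\label{l;free}
Let $Z$ be a finite subcomplex of $X$. There is some $m\geq 1$ such that no nontrivial element of $\G_m$ stabilizes a simplex of $\G Z$.
\end{lem}

\begin{proof}
The union of the stabilizers of the finitely many simplices of $Z$ is bounded. Choose $m\geq 1$ larger than the degree of every entry of every matrix in this union.

Suppose that $\gamma\in\G_m$ stabilizes $\delta\sigma$, where $\delta\in\G$ and $\sigma$ is a simplex of $Z$. Then $\delta^{-1}\gamma\delta$ stabilizes $\sigma$, and it lies in $\G_m$ because $\G_m$ is normal. The entries of $\delta^{-1}\gamma\delta-1$ are therefore polynomials of degree less than $m$ that are divisible by $t^m$. Hence $\gamma=1$.
\end{proof}

\section{Free abelian subgroups of $\G_m$}\label{sec;abelian}

\begin{lem}\label{l;abelian}
For every $m\geq 1$, the group $\G_m$ contains a free abelian group of infinite rank.
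\end{lem}

\begin{proof}
Since $k\geq 1$, the group $\bfG$ has a proper parabolic $K$-subgroup. Its unipotent radical is $K$-isomorphic, as a variety, to an affine space of positive dimension \cite[\S 21]{Bo}. So $\bfG(K)$ contains a unipotent element $u\neq 1$. Let $e=\log u$, a nonzero nilpotent matrix over $K$. The polynomial matrix
$$\exp(xe)=1+\sum_{j=1}^{n-1}x^j\,\frac{e^j}{j!}$$
equals $u^x$ when $x$ is an integer, so it satisfies the equations of $\bfG$ identically in $x$.

Choose a nonzero $c\in\OK$ such that $c\,e^j/j!$ has entries in $\OK$ for $1\leq j<n$. Then $p\mapsto\exp(cp\,e)$ is a homomorphism from the additive group $t^m\Z[t]$ into $\G_m$. It is injective because $\log\exp(cp\,e)=cp\,e$.
\end{proof}

\section{Proof of Theorem~\ref{t;main}}\label{sec;proof}

We use the following basic fact \cite[Lemma I.7.4]{Br1}.

\begin{comp}\label{t;comp}
Let $H$ be a group, and let $C\to\Z$ and $D\to\Z$ be augmented chain complexes of $\Z H$-modules, with $C$ and $D$ in nonnegative degrees. If each $C_i$ is projective and $D\to\Z\to 0$ is exact, then there is an augmentation-preserving $\Z H$-chain map $C\to D$, and any two such maps are chain homotopic over $\Z H$.
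\end{comp}

Note that $C$ need not be exact and $D$ need not be projective. Below, $C_*(\,\cdot\,)$ denotes oriented simplicial chains with integer coefficients.

Assume that $\G$ is of type $FP_k$. Let $P$ be a projective resolution of $\Z$ over $\Z\G$ with $P_0,\ldots,P_k$ finitely generated. As $X$ is contractible, Theorem~\ref{t;comp} gives an augmentation-preserving $\Z\G$-chain map
$$f:P\to C_*(X).$$
Choose finite generating sets for $P_0,\ldots,P_k$. Their images under $f$ are supported in a finite subcomplex $Z\subseteq X$. By Lemma~\ref{l;dim}, $f$ vanishes in degrees greater than $k$. So $f$ takes all of $P$ into $C_*(Y)$, where $Y=\G Z$.

Choose $m$ as in Lemma~\ref{l;free}, and use Lemma~\ref{l;abelian} to choose a subgroup $\Lambda\leq\G_m$ isomorphic to $\Z^{k+1}$. Since $\Lambda$ permutes the simplices of $Y$ freely, $C_*(Y)$ is a complex of free $\Z\Lambda$-modules. Since $\Z\G$ is free over $\Z\Lambda$, the complex $P$ is also a projective resolution of $\Z$ over $\Z\Lambda$. Theorem~\ref{t;comp} now gives an augmentation-preserving $\Z\Lambda$-chain map
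$$g:C_*(Y)\to P,$$
and it shows that $g\circ f:P\to P$ is chain homotopic over $\Z\Lambda$ to the identity.

Thus $g\circ f$ induces the identity on
$$H_{k+1}(\Z\otimes_{\Z\Lambda}P)=H_{k+1}(\Lambda,\Z)\cong\Z,$$
the top homology of a $(k+1)$-dimensional torus. But $g\circ f$ is zero in degree $k+1$, because $C_{k+1}(Y)=0$. This contradiction shows that $\G$ is not of type $FP_k$. For $k=2$, we conclude that $\G$ is not of type $FP_2$ and is not finitely presented. \qed

\section{Other ranks and other rings}

We have proved that $\bfG(\OK[t])$ is not of type $FP_k$ for every $K$-rank $k\geq 1$, which is Gandini's theorem. Because no finiteness property of the stabilizers was used, the arithmetic hypothesis can be dropped as well.

\begin{thm}\label{t;general}
Let $A$ be an integral domain of characteristic $0$ with field of fractions $K$, and let $\bfG\leq\SL_n$ be a connected, noncommutative, absolutely almost simple $K$-group of $K$-rank $k\geq 1$. If
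$$\bfG(A[t])\leq\G\leq\bfG(K[t]),$$
then $\G$ is not of type $FP_k$.
\end{thm}

\begin{proof}
Define $\G_m$ as before. The properties of $X$ and Lemmas~\ref{l;dim} and~\ref{l;free} hold for any field $K$ of characteristic $0$ and any subgroup $\G$ of $\bfG(K[t])$. In the proof of Lemma~\ref{l;abelian}, replace $\OK$ by $A$; the subgroup constructed there then lies in $\bfG(A[t])\cap\G_m$. Section~\ref{sec;proof} applies word for word.
\end{proof}

\end{document}
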